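# Strong Completeness for Recursive Probabilistic Boolean Tapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic Boolean tapes have a complete axiomatisation when they are closed and loop-free. We extend them with general recursion, unknown subroutines and a failure handler, and give finitely many axiom schemes that derive every valid implication between inequalities of tapes. Besides structural laws, cancellativity and least fixed point induction, the axioms contain a single martingale inequality, the gambler's ruin bound. We also prove that this inequality cannot be omitted.

## 1 Introduction

An axiomatisation of a programming language reduces questions about its semantics to the manipulation of programs. For finite probabilistic programming, complete axioms were recently found in terms of Boolean circuits [19] and of tapes [5, 6, 7], a notation for categories with two monoidal products ⊗ and ⊕. These results concern equalities between fully specified programs without loops.

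Verification asks for more. Programs are recursive, they call subroutines of which only a specification is known, and specifications are usually bounds. At the end of [5], Bonchi and Cioffo propose tapes with iteration as a possible algebraic basis for probabilistic program logics, and suggest that a martingale-like proof principle might emerge. A program logic consists of rules, so such a basis should be complete for *implications*

$$s_1\le t_1,\ \dots,\ s_n\le t_n\ \Longrightarrow\ s\le t \tag{1}$$

between programs with unknown parts.

In this paper we obtain such a basis, for general recursion as well as iteration. Our language has finite types, fair choice, variables standing for arbitrary subprobability kernels, recursive definitions $\mu X.t$, and an operator $\mathsf{try}$ that turns failure into an output. It expresses the circuits of [19], recursive Markov chains [12], normalisation, and weakest (liberal) preconditions.

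One small program has a special role. Let $c$ be a coin whose outcomes have probabilities $p$ and $q$. The procedure $\mathsf{ruin}(c)$ tosses $c$, returns on the first outcome, and calls itself twice on the second. The number of pending calls performs a random walk, and de Moivre's martingale $(p/q)^n$ gives the classical bound

$$q\cdot\mathsf{ruin}(c)\le p. \tag{Ruin}$$

Our main result, Theorem 13, is the following.

> *An implication (1) is valid if and only if it is derivable from the axioms in Figure 1: structural laws, cancellativity, unfolding, least fixed point induction, and* (Ruin).

In particular the axioms are complete for equivalence and refinement of recursive programs, closed or open. Our second result, Theorem 19, is that without (Ruin) they miss a valid equation in one variable. Thus induction does not suffice, and one martingale inequality supplies everything that it lacks.

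Implications (1) encode arbitrary reasoning about polynomial inequalities, yet the axioms mention neither squares nor case distinctions, and contain no limit rule. The proof recovers real algebra from recursion. Programs of type $1\to1$ generate a ring. Rejection sampling provides idempotents in this ring, and the gambler's ruin splits every element into a positive and a negative part. The ring therefore embeds in a product of real closed fields. A convexity argument shows that the embedding preserves *least* fixed points, and Tarski's transfer principle concludes.

**Related Work.** The axiomatisations in [5, 6, 7, 19] cover closed loop-free programs. Our matrix representation follows the idea of [5, 6] of decomposing a scaled identity and then cancelling the scalar. Tapes with iteration are used for relational program logics in [8]. Complete calculi for probabilistic processes [22] and probabilistic regular expressions [20] treat equations with tail recursion over uninterpreted actions. With uninterpreted actions, stronger results meet obstacles: the Horn theory of $*$-continuous Kleene algebras is $\Pi^1_1$-complete [15], and the axiomatisation of context-free expressions in [13] is infinitary. Our variables instead range over kernels of given finite types. We know of no earlier complete axiomatisation of the implications between recursive probabilistic programs.

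That recursive probabilistic programs denote least solutions of polynomial systems, and can be analysed in the theory of the reals, is due to [11, 12]. The spectral arguments of Section 7 adapt those of [10, 12]. Proof rules for loops and recursion appear in [16, 17].

On the algebraic side, the representation in Section 5 is the classical one for reduced $f$-rings [3]. The closest results are two. Spada [21] proves completeness of a fuzzy logic with fixed points through real closed fields. There, lattice operations and truncated subtraction are primitive, and fixed points of non-monotone terms make the fields real closed. Westerbaan, Westerbaan and van de Wetering [23] derive a lattice structure on abstract probabilities from the existence of all suprema of increasing sequences. Here the lattice structure is derived from finitary axioms, and recursion is monotone.

**Synopsis.** Sections 2 and 3 introduce the language and its axioms. Section 4 represents tapes as matrices over a ring, and Section 5 determines the structure of that ring. Completeness is proved in Section 6, and the independence of (Ruin) in Section 7. Proofs omitted from the main text are in the appendices.

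## 2 Recursive Probabilistic Tapes

Types are generated by $P,Q::=0\mid 1\mid P\oplus Q\mid P\otimes Q$. A type $P$ denotes a finite set $|P|$, with ⊕ read as disjoint union and ⊗ as product. The type of Booleans is $A=1\oplus1$. In [5], $A$ is an opaque sort. Identifying it with $1\oplus 1$ lets control depend on data.

We fix infinitely many variables $X\colon P\to Q$ of each type. *Tapes* are the well-typed terms of the grammar

$$t::=X\mid\kappa\mid t;t\mid t\otimes t\mid[t,t]\mid t\boxplus t\mid\mathsf{try}(t)\mid\mu X.t .$$

Here $\kappa$ ranges over the *structural constants*:

- identities, and the associators, unitors and symmetries of ⊗ with their inverses;
- injections $\mathsf{in}_1,\mathsf{in}_2$ and arrows $?_P\colon0\to P$ and $!_P\colon P\to0$;
- distributors $P\otimes(Q\oplus U)\to(P\otimes Q)\oplus(P\otimes U)$.

Copairing $[s,t]$ is case distinction, and $s\boxplus t$ is the fair choice between tapes of the same type. For $t\colon P\to Q$ we have $\mathsf{try}(t)\colon P\to Q\oplus1$. In $\mu X.t$, the variable $X$ has the type of $t$ and **has no free occurrence inside a $\mathsf{try}$**. It may otherwise occur any number of times, in any position.

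A *valuation* $\rho$ assigns to each $X\colon P\to Q$ a substochastic $|P|\times|Q|$ matrix, that is, a nonnegative matrix with row sums at most 1. Matrices are ordered entrywise. The semantics $[\![t]\!]_\rho$ is defined as follows.

- Structural constants denote the evident 0/1 matrices.
- The operations $;$, ⊗, $[-,-]$ and ⊞ denote matrix product, Kronecker product, stacking of rows and average.
- $\mathsf{try}$ appends the column that makes every row sum equal to 1.
- $\mu X.t$ denotes the least fixed point of $u\mapsto[\![t]\!]_{\rho[u/X]}$.

The last map is monotone and preserves suprema of increasing sequences. Its least fixed point therefore exists and is also its least *pre-fixed point*, the least $u$ whose image is at most $u$.

Let $\Gamma$ be a finite set of inequalities between tapes. We write $\Gamma\models s\le t$ if every valuation satisfying $\Gamma$ satisfies $s\le t$. An equation abbreviates two inequalities.

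We write $\bot={!};{?}$ for the tape that always fails, and $\mathsf{del}_P\colon P\to1$ for the discarding tape, built from identities by copairing. A tape $1\to1$ is a *scalar* and a tape $1\to A$ is a *coin*. The *complement* of a scalar $a$ is $a^\perp=\mathsf{try}(a);[\bot,\mathsf{id}]$, and it denotes $1-a$.

**Example 1.** Every partial function between finite types is a copairing of injections and $\bot$, up to structural isomorphisms. This covers the Boolean gates, copying and the conditioning gate of [5, 19]. Coins of rational bias are definable by rejection sampling, and real biases are treated in Corollary 16. For $t\colon1\to Q$, the tape

$$\mathsf{norm}(t)=\mu Y.\ \mathsf{try}(t);[\mathsf{id}_Q,Y]$$

denotes the normalisation of $t$ if $t$ is nonzero, and zero otherwise.

**Example 2.** A tape $g\colon Q\to1$ is a $[0,1]$-valued predicate. Its weakest precondition under $t$ is $t;g$, and its weakest liberal precondition is $\mathsf{try}(t);[g,\mathsf{id}]$. Quantitative Hoare triples are therefore inequalities. A body $b\colon P\to Q\oplus P$ gives $\mathsf{loop}(b)=\mu X.\,b;[\mathsf{id}_Q,X]$, from which the trace for ⊕ is definable. The submartingale rule for almost surely terminating loops [16] is the implication

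$$\mathsf{loop}(b);\mathsf{del}=\mathsf{del},\quad f\le b;[g,f]\quad\models\quad f\le\mathsf{loop}(b);g. \tag{2}$$

**Example 3.** For a coin $c$, put

$$p_c=c;[\mathsf{id},\bot],\qquad q_c=c;[\bot,\mathsf{id}],\qquad\mathsf{ruin}(c)=\mu Y.\ c;[\mathsf{id},\,Y;Y].$$

If $c$ denotes $(p,q)$, then $\mathsf{ruin}(c)$ denotes the least solution of $y=p+qy^2$. When $p+q=1$, this solution is $1$ if $q\le p$ and $p/q$ otherwise.

## 3 Axiomatisation

We write $\Gamma\vdash s\le t$ if $s\le t$ follows from $\Gamma$ by Figure 1. The letters in the figure range over all tapes of suitable types. The variables occurring in $\Gamma$ are fixed unknowns and are not instantiated.

| Name | Laws |
|---|---|
| (Rig) | The equations stating that $;$ and ⊗ form a symmetric monoidal category, that $0$ is initial and final, that ⊕ is a coproduct, and that the distributors and $!_{P\otimes0}$ are inverse to $[\mathsf{id}\otimes\mathsf{in}_1,\mathsf{id}\otimes\mathsf{in}_2]$ and $?_{P\otimes0}$ |
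| (Ord) | $\le$ is reflexive and transitive; the operations $;$, ⊗, $[-,-]$, ⊞ are monotone; $\bot\le t$ |
| (Mix) | $t\boxplus t=t$, $\quad s\boxplus t=t\boxplus s$, $\quad(s\boxplus t)\boxplus(u\boxplus v)=(s\boxplus u)\boxplus(t\boxplus v)$, and composition distributes over ⊞ on both sides |
| (Canc) | $s\boxplus u\le t\boxplus u\ \Longrightarrow\ s\le t$ |
| (Try) | $\mathsf{try}(t);[\mathsf{id},\bot]=t$, $\quad\mathsf{try}(t);\mathsf{del}=\mathsf{del}$ |
| (Fix) | $t[\mu X.t/X]=\mu X.t$ |
| (Ind) | $t[u/X]\le u\ \Longrightarrow\ \mu X.t\le u$ |
| (Ruin) | $q_c;\mathsf{ruin}(c)\le p_c$ |

**Figure 1.** Axioms for recursive probabilistic tapes.

The rule (Canc) is an ordered form of cancellativity. The rule (T3) of [5] corresponds to the case $u=\bot$. The laws (Try) express the passage from partial to total maps familiar from effectus theory [9]. The rule (Ind) is Park induction [18].

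**Proposition 4 (Soundness).** If $\Gamma\vdash s\le t$, then $\Gamma\models s\le t$.

*Proof.* Only (Ruin) needs an argument. Let $c$ denote $(p,q)$, so $p+q\le1$. If $q\le p$, the inequality holds because $\mathsf{ruin}(c)\le1$. Otherwise $p/q\in[0,1]$ and $p+q(p/q)^2=(p+q)\,p/q\le p/q$. Thus $p/q$ is a pre-fixed point, and $\mathsf{ruin}(c)\le p/q$. ∎

## 4 From Tapes to Matrices

Fix a finite set $\Gamma$ until the end of the proof of Theorem 13. Let $\mathbf M$ be the ordered category whose arrows are all tapes, open or closed, modulo equality derivable from $\Gamma$. We apply $\mathsf{try}$ and $\mu$ to representatives. Let $S=\mathbf M[1,1]$ be the set of scalars.

**Lemma 5.** There is a commutative ring $R$ containing $\frac12$, with a partial order invariant under addition, and an order embedding $S\subseteq R$, such that:

1. $\bot=0$, $\mathsf{id}=1$, $a;b=ab$ and $a\boxplus b=(a+b)/2$ for $a,b\in S$;
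2. every element of $R$ has the form $2^n(a-b)$ with $a,b\in S$;
3. if $a\in S$ and $x\ge0$, then $ax\ge0$.

The lemma does not say that products of nonnegative elements are nonnegative. That will be a consequence of (Ruin).

By (Rig), each type $P$ is a coproduct of copies of $1$, with injections $\iota_i\colon1\to P$ for $i\in|P|$. Define $\mathsf{pr}_j\colon P\to1$ by $\iota_j;\mathsf{pr}_j=\mathsf{id}$ and $\iota_i;\mathsf{pr}_j=\bot$ for $i\ne j$. The *matrix* $\langle t\rangle$ of a tape $t$ has entries $t_{ij}=\iota_i;t;\mathsf{pr}_j\in S$.

**Lemma 6.**

1. $\Gamma\vdash s\le t$ if and only if $\langle s\rangle\le\langle t\rangle$.
2. On structural constants, $;$, ⊗, $[-,-]$, ⊞ and $\mathsf{try}$, the map $\langle-\rangle$ obeys the clauses defining $[\![-]\!]$, computed in $R$.
3. For every tape $t$ and all scalars $a_{ij}$, there is a tape with matrix $(t_{ij}a_{ij})$.

In particular $\mathsf{try}(a)$ has matrix $(a,1-a)$ for $a\in S$. Hence $S$ is closed under $a\mapsto1-a$ and lies between $0$ and $1$. Likewise every $\langle t\rangle$ is substochastic. From now on we identify arrows of $\mathbf M$ with their matrices.

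## 5 On the Ring of Scalars

We now use recursion to determine the structure of $R$. The first step says that the normalisation of a scalar behaves like the indicator of its support.

**Lemma 7.** Let $u\in S$ and $e=\mathsf{norm}(u)$. Then $ue=u$, and $uv=0$ implies $ev=0$ for every $v\in R$.

*Proof.* By (Fix), $e=u+(1-u)e$, that is, $ue=u$. By Lemma 5(2), it remains to show that $ua=ub$ implies $ea=eb$ for $a,b\in S$.

Consider the coin $n=\mu Y.\ \mathsf{try}(u);[\mathsf{try}(a),Y]$. Its body acts on matrices by

$$(y_1,y_2)\mapsto\big(ua+(1-u)y_1,\ \ u(1-a)+(1-u)y_2\big).$$

The coin $e;\mathsf{try}(b)$ has matrix $(eb,\,e(1-b))$. It is a fixed point of this map, since $ua=ub$ and $ue=u$. By (Ind),

$$n_1\le eb\qquad\text{and}\qquad n_2\le e(1-b).$$

By (Fix), the scalar $x=n;\mathsf{del}=n_1+n_2$ satisfies $x=u+(1-u)x$. So (Ind) gives $e\le n_1+n_2$, which forces $n_1=eb$. The same argument with $a$ in place of $b$ gives $n_1=ea$. ∎

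The next lemma is the only place where (Ruin) is used.

**Lemma 8.**

1. Every $f\in R$ can be written as $f=f^+-f^-$ with $f^+,f^-\ge0$ and $f^+f^-=0$.
2. Every $f\ge0$ has the form $2^na$ with $a\in S$.

*Proof.* After dividing by a power of 2, we may assume $f=a-b$ with $a,b\in S$. The coin $c=\mathsf{try}(b\boxplus a^\perp)$ has a matrix $(p,q)$ with $p+q=1$ and $q-p=f$. Put

$$y=\mathsf{ruin}(c),\qquad u=1-y,\qquad v=p-qy.$$

Then $u\in S$, and $v\ge0$ by (Ruin). By (Fix), $y=p+qy^2$. Therefore

$$uv=(p+qy^2)-(p+q)y=0\qquad\text{and}\qquad qu-v=q-p=f.$$

This proves (1), with $f^+=qu$ and $f^-=v$.

For (2), let $e=\mathsf{norm}(u)$. By Lemma 7, $(1-e)u=0$ and $ev=0$, so $(1-e)f=-v$. If $f\ge0$, then Lemma 5(3) gives $-v\ge0$. Hence $v=0$ and $f=qu\in S$. ∎

By part (2), products of nonnegative elements are nonnegative. By part (1), every square $f^2=(f^+)^2+(f^-)^2$ is nonnegative.

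Moreover $R$ is reduced. Indeed, if $f^2=0$, then $(f^+)^2=(f^-)^2=0$. Both $f^+$ and $f^-$ are scalars up to a power of 2, and by Lemma 7 a scalar $u$ with $u^2=0$ satisfies $u=\mathsf{norm}(u)\,u=0$.

We recall two facts about a reduced commutative ring. Its minimal prime ideals intersect in $0$. Every element of a minimal prime $\mathfrak p$ is annihilated by an element outside $\mathfrak p$, because the localisation at $\mathfrak p$ is a field. By multiplying annihilators, squaring, and dividing by a power of 2, we obtain:

$$\text{for all }x_1,\dots,x_n\in\mathfrak p\text{ there is }c\in S\setminus\mathfrak p\text{ with }cx_1=\dots=cx_n=0. \tag{3}$$

If $0\le a\le b$ and $b\in\mathfrak p$, then (3) gives $0\le ca\le cb=0$, so $a\in\mathfrak p$. The order of $R$ thus induces a partial order on the domain $R/\mathfrak p$. This order is total, because one of $f^+,f^-$ lies in $\mathfrak p$.

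Let $k$ be the real closure of the ordered field of fractions of $R/\mathfrak p$. We call the resulting monotone ring homomorphism $\pi\colon R\to k$ a *point*.

**Proposition 9.**

1. $f\ge0$ in $R$ if and only if $\pi(f)\ge0$ for every point $\pi$.
2. If $\pi(f_1),\dots,\pi(f_n)\ge0$ for a point $\pi$, then there is $c\in S$ with $\pi(c)>0$ and $cf_1,\dots,cf_n\ge0$.

*Proof.* If $f^-\notin\mathfrak p$, then $f^+\in\mathfrak p$ and $\pi(f)=-\pi(f^-)<0$. So $\pi(f)\ge0$ implies $f^-\in\mathfrak p$. If this holds at every point, then $f^-=0$, which proves (1). For (2), apply (3) to $f_1^-,\dots,f_n^-$. ∎

## 6 Completeness for Recursive Tapes

We use Tarski's theorem [4]: real closed fields admit quantifier elimination. Consequently they all satisfy the same first-order sentences, and every extension of real closed fields is elementary.

By induction on $t$, the graph of $\rho\mapsto[\![t]\!]_\rho$ is defined by a formula of ordered rings. For $\mu X.t$, the formula describes the least substochastic pre-fixed point. The existence of this point, and the fact that it is a fixed point, are first-order statements. Hence the clauses of Section 2 define a semantics $[\![t]\!]^k_\rho$ over every real closed field $k$, and the relation $\Gamma\models s\le t$ is the same over $k$ as over $\mathbb R$.

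### 6.1 Least fixed points

A tape is *polynomial* if it contains neither $\mu$ nor $\mathsf{try}$. A *system* $f(Z,X)$ consists of unknowns $X=(X_1,\dots,X_n)$ and polynomial tapes $f_1,\dots,f_n$ of the same types. Its other variables $Z$ are *parameters*.

Let $I$ be the set of all entries of the unknowns. Once the parameters have values, Lemma 6 shows that the system acts on entries as a polynomial map $F=(F_i)_{i\in I}$ with nonnegative coefficients. These coefficients are given by the same expressions in the parameters over $R$ and over any real closed field.

**Lemma 10.** Let $t$ be a $\mathsf{try}$-free tape with free variables $Z$. There are a system $f(Z,X)$ and a polynomial tape $g(Z,X)$ with the following property, both in $\mathbf M$ and over every real closed field. For all values $z$ of $Z$, the map $f(z,-)$ has a least pre-fixed point $y$, and $t(z)=g(z,y)$.

A point clearly sends fixed points to fixed points. The difficulty is leastness, since a smaller pre-fixed point over $k$ need not come from a tape. We first bring such a pre-fixed point down to the field of fractions, and then lift it to $\mathbf M$.

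Both steps use convexity. Let $F$ have nonnegative coefficients in $R$ or in an ordered field, and let $0\le x\le y$. Then $F(x+\sigma(y-x))$ is a polynomial in $\sigma$ with nonnegative coefficients. Since $\sigma^n\le\sigma$ for $0\le\sigma\le1$ and $n\ge1$, we get

$$F\big((1-\tau)y+\tau x\big)\le(1-\tau)F(y)+\tau F(x)\qquad(0\le\tau\le1). \tag{4}$$

Call $h$ a *descent* at a fixed point $y$ of $F$ if $h\ne0$, $0\le h\le y$ and $F(y-h)\le y-h$. Over an ordered field, (4) shows that if $h$ is a descent, then so is $\tau h$ for $0<\tau\le1$.

**Lemma 11.** Let $k_0\subseteq k$ be ordered fields. Let $F$ have nonnegative coefficients in $k_0$, and let $y\in k_0^I$ be a nonnegative fixed point. If there is a descent at $y$ in $k^I$, then there is one in $k_0^I$.

*Proof.* Let $h\in k^I$ be a descent with support $T$, and let $J$ be the Jacobian of $F$ at $y$. For $i\in I$, write $F_i(y-h+\sigma h)=\sum_ng_n\sigma^n$, where all $g_n\ge0$. Then

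$$(Jh)_i=\sum_n n\,g_n\ \ge\ \sum_{n\ge1}g_n=y_i-F_i(y-h)\ \ge\ h_i .$$

Let $U$ be the set of $i$ with $(Jh)_i>h_i$. For $i\notin U$ we must have $g_n=0$ for all $n\ge2$, so $F_i(y+\sigma h)$ is affine in $\sigma$. The polynomial $F_i(y+x)$ in $x$ has nonnegative coefficients, and $h$ is positive on $T$. Hence $F_i(y+x)=y_i+(Jx)_i$ for every $x$ supported on $T$.

Consider the conditions

$$x_j>0\ (j\in T),\qquad x_j=0\ (j\notin T),\qquad(Jx)_i>x_i\ (i\in U),\qquad(Jx)_i=x_i\ (i\notin U).$$

They are linear over $k_0$ and are solved by $h$. By Fourier–Motzkin elimination, they have a solution $x\in k_0^I$.

Let $\tau\in k_0$ be positive and small. Then $\tau x\le y$, since $y$ is positive on $T$. For $i\notin U$ we have $F_i(y-\tau x)=y_i-\tau x_i$. For $i\in U$, the difference $F_i(y-\tau x)-(y_i-\tau x_i)$ is a polynomial in $\tau$ with zero constant term and negative linear term, so it is negative. Thus $\tau x$ is a descent. ∎

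**Proposition 12.** Let $y$ be the least pre-fixed point in $\mathbf M$ of a system $f(z,-)$, and let $\pi\colon R\to k$ be a point. Then $\pi(y)$ is the least pre-fixed point of $f(\pi(z),-)$ over $k$.

*Proof.* Let $F$ be the polynomial map of $f(z,-)$. By monotonicity $F(y)=y$, so $\pi(y)$ is a fixed point of $\pi(F)$. By transfer from $\mathbb R$, the system has a least pre-fixed point over $k$. Suppose it differs from $\pi(y)$. Then the difference is a descent at $\pi(y)$. By Lemma 11, there is a descent $h$ over the field of fractions of $\pi(R)$.

Write $h_j=\pi(y_j)\lambda_j$ with $\lambda_j\ge0$, and let $d\in\pi(R)$ be a positive common denominator of the $\lambda_j$. By Lemma 8, for large $n$ the element $\tau=2^{-n}d$ and all the $\tau\lambda_j$ lie in $\pi(S)$. Replacing $h$ by $\tau h$, we may therefore assume that $h_j=\pi(y_j\ell_j)$ with $\ell_j\in S$.

Put $x_j=y_j(1-\ell_j)$. Since $h$ is a descent, $\pi(x_i-F_i(x))\ge0$ for all $i$. Proposition 9(2) gives $c\in S$ with $\pi(c)>0$ and $cF(x)\le cx$. Define

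$$x'=(1-c)y+cx,\qquad\text{that is,}\qquad x'_j=y_j(1-c\ell_j).$$

By Lemma 6(3), $x'$ is a tuple of tapes. By (4),

$$F(x')\le(1-c)F(y)+cF(x)\le(1-c)y+cx=x'.$$

So $x'$ is a pre-fixed point in $\mathbf M$, and $y\le x'$. This says that $c\,y_j\ell_j\le0$ for all $j$. Applying $\pi$ gives $\pi(c)h\le0$, which is impossible for a descent $h$. ∎

### 6.2 Completeness

**Theorem 13 (Strong completeness).** For every finite set $\Gamma$ of inequalities and all tapes $s,t$ of the same type,

$$\Gamma\models s\le t\qquad\text{if and only if}\qquad\Gamma\vdash s\le t.$$

*Proof.* One direction is Proposition 4. For the other, let $\pi\colon R\to k$ be a point, and define a valuation over $k$ by $\rho(X)=\pi\langle X\rangle$. We claim that

$$\pi\langle w\rangle=[\![w]\!]^k_\rho\qquad\text{for every tape }w. \tag{5}$$

We argue by induction on the nesting depth of $\mathsf{try}$ in $w$. A maximal subterm $\mathsf{try}(u)$ contains no free occurrence of a variable bound by an enclosing $\mu$. Hence $w=w_0[z/Z]$, where $w_0$ is $\mathsf{try}$-free and each component of $z$ is a variable or a term $\mathsf{try}(u)$ with $u$ of smaller depth. Equation (5) holds for these components, by the definition of $\rho$, the induction hypothesis and Lemma 6(2).

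Take $f$ and $g$ for $w_0$ from Lemma 10, and let $y$ be the least pre-fixed point of $f(z,-)$ in $\mathbf M$. Then $\pi\langle w\rangle=g(\pi z,\pi y)$. By Proposition 12 and Lemma 10 over $k$, this equals $[\![w]\!]^k_\rho$. The claim follows.

The inequalities of $\Gamma$ hold in $\mathbf M$, so by (5) the valuation $\rho$ satisfies $\Gamma$. If $\Gamma\models s\le t$, transfer to $k$ gives $[\![s]\!]^k_\rho\le[\![t]\!]^k_\rho$, that is, $\pi\langle s\rangle\le\pi\langle t\rangle$. This holds at every point. By Proposition 9(1), $\langle s\rangle\le\langle t\rangle$, and by Lemma 6(1), $\Gamma\vdash s\le t$. ∎

**Corollary 14.** Two recursive tapes have the same semantics under all valuations if and only if they are provably equal. Every sound proof rule whose premises and conclusion are finitely many inequalities of tapes is derivable, at each choice of types.

This applies to rule (2), and to the uniformity principle and the trace axiom (t-id) put forward in [5]. The restriction to inequalities costs no expressiveness, as the next result shows.

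**Proposition 15.** Let $\Phi$ be a first-order formula of ordered rings whose free variables are entries of tape variables. There is a scalar $\chi_\Phi$ that denotes $1$ when $\Phi$ holds and $0$ otherwise.

*Proof.* By quantifier elimination, $\Phi$ is a Boolean combination of conditions $f>0$ with $f$ an integer polynomial. Composition and complement handle the connectives. For large $n$ we have $2^{-n}f=a-b$, where the scalars $a,b$ are built from entries of variables, $\mathsf{id}$ and $\bot$ by $;$ and ⊞. Let $c=\mathsf{try}(b\boxplus a^\perp)$. By Example 3, $\mathsf{ruin}(c)<1$ exactly when $f>0$. Take $\chi_{f>0}=\mathsf{norm}(\mathsf{ruin}(c)^\perp)$. ∎

Strict bounds, disjunctions and quantified specifications can therefore all be used as hypotheses or conclusions, in the form $\chi_\Phi=\mathsf{id}$.

Finally, we recover the real biases of [5], as the coins $\mathsf{try}(\underline p)$.

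**Corollary 16.** Add a scalar constant $\underline p$ for every real $p\in[0,1]$, with the axioms

$$\underline0=\bot,\qquad\underline1=\mathsf{id},\qquad\underline p;\underline q=\underline{pq},\qquad\underline p\boxplus\underline q=\underline{(p+q)/2}.$$

Then Theorem 13 holds for the extended language.

*Proof.* By these axioms, $p\mapsto\underline p$ extends to a ring homomorphism $\mathbb R\to R$. The target of every point is then a real closed extension of $\mathbb R$, and the point sends $\underline p$ to $p$. Treat the constants as parameters in Lemma 10, and use transfer for sentences with real parameters. The rest of the proof is unchanged. ∎

## 7 Induction Alone Is Incomplete

We construct a model of all the axioms except (Ruin). It contains a coin whose bias differs from $\frac12$ by an infinitesimal that has no sign.

Let $D=\mathbb R[\varepsilon]/(\varepsilon^2)$, and write $\bar x$ for the real part of $x\in D$. Put $x\le y$ if $x=y$ or $\bar x<\bar y$. This makes $D$ a partially ordered ring, so substochastic matrices over $D$ satisfy (Rig), (Ord), (Mix), (Canc) and (Try). In such a matrix, an entry with real part $0$ is exactly $0$, and a row sum with real part $1$ is exactly $1$.

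To interpret recursion we need a fact about real systems. By a *row* we mean the subset of $I$ formed by one row of one unknown.

**Lemma 17.** Let $F$ be the polynomial map of a system with real substochastic parameters. Let $r$ be its least fixed point, $J$ its Jacobian at $r$, and $I_+=\{i: r_i>0\}$. Let $W\subseteq I_+$ be such that $J_{ij}=0$ whenever $i\in W$ and $j\in I_+\setminus W$. Suppose that $x\in\mathbb R^I$ is supported on $W$ and satisfies:

- $(Jx)_i=x_i$ for all $i\in W$;
- $\sum_{j\in B}x_j=0$ for every row $B$ with $\sum_{j\in B\cap W}r_j=1$.

Then $x=0$.

**Lemma 18.** Every system with substochastic parameters over $D$ has a least substochastic pre-fixed point. Its real part is the least fixed point of the real part of the system.

*Proof.* Let $F$ be the polynomial map of the system and $\bar F$ its real part. Define $r$, $J$ and $I_+$ from $\bar F$. The substochastic tuples with real part $r$ are the $r+\varepsilon x$ with $x$ in the vector space

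$$V=\Big\{x\ :\ x\text{ is supported on }I_+\text{, and }\sum_{j\in B}x_j=0\text{ for each row }B\text{ with }\sum_{j\in B}r_j=1\Big\}.$$

The map $F$ preserves this set of tuples, and $F(r+\varepsilon x)=r+\varepsilon(b+Jx)$ for some fixed $b$. Hence $b\in V$ and $JV\subseteq V$. By Lemma 17 with $W=I_+$, the map $\mathrm{id}-J$ is injective on $V$, and so bijective. Thus $F$ has a substochastic fixed point $y$ with $\bar y=r$.

Let $u$ be any substochastic pre-fixed point. Then $\bar u\ge r$. Put $W=\{i\in I_+:\bar u_i=r_i\}$. For $i\notin W$, either $y_i=0$ or $\bar y_i<\bar u_i$, so $y_i\le u_i$.

For $i\in W$ we have $r_i=\bar F_i(r)\le\bar F_i(\bar u)\le r_i$. Therefore $F_i(u)=u_i$, and each monomial of $\bar F_i$ takes the same value at $r$ and at $\bar u$. A monomial that is positive at $r$ consequently involves only variables in $W$. A monomial that vanishes at $r$ vanishes exactly at both $u$ and $y$.

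So $W$ meets the condition of Lemma 17. Define $x$ by $u-y=\varepsilon x$ on $W$ and $x=0$ elsewhere. Then $(Jx)_i=x_i$ for $i\in W$. If a row $B$ has $\sum_{j\in B\cap W}r_j=1$, then both $u$ and $y$ vanish on $B\setminus W$ and sum to exactly $1$ on $B$. Hence $x$ sums to $0$ on $B$. Lemma 17 gives $u=y$ on $W$, and so $y\le u$. ∎

**Theorem 19.** Let $C$ be a coin variable and $C'=C;[\mathsf{in}_2,\mathsf{in}_1]$. The equation

$$q_C;\mathsf{ruin}(C)=p_C;\mathsf{ruin}(C')$$

is valid, but is not derivable from Figure 1 without (Ruin).

*Proof.* When $C$ denotes the real matrix $(p,q)$, both sides denote $(1-\sqrt{1-4pq})/2$.

By Lemma 18 and the last paragraph of Appendix B, interpreting $\mu$ by least pre-fixed points gives a semantics over $D$ that satisfies (Fix) and (Ind). Let $C$ denote $(\frac12-\varepsilon,\frac12+\varepsilon)$. The real part of $\mathsf{ruin}(C)$ is the least solution of $y=\frac12+\frac12y^2$, which is $1$. Hence $\mathsf{ruin}(C)=1$, and likewise $\mathsf{ruin}(C')=1$. The two sides of the equation therefore denote $\frac12+\varepsilon$ and $\frac12-\varepsilon$, which are distinct. ∎

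## 8 Conclusions and Future Work

The axioms of Figure 1 derive all valid implications between recursive probabilistic Boolean tapes (Theorem 13), and the martingale inequality among them is indispensable (Theorem 19). This provides the algebraic basis for program logics envisaged in [5], for all programs over finite types.

Two restrictions cannot be lifted. The set $\Gamma$ must be finite: the hypotheses $X\le2^{-n}$ for all $n$ entail $X=\bot$, but no finite subset does. Recursion must also stay first-order. For recursive procedures that take procedures as arguments, almost sure termination is not recursively enumerable [14], so no effective calculus is complete.

A derivation of a $\mathsf{try}$-free implication may pass through tapes containing $\mathsf{try}$. We do not know an equally simple complete system that avoids this operator. Our proof also gives no useful bound on the length of derivations. Finally, it would be interesting to add demonic choice, which is central in [16] but takes the semantics beyond matrices.

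## References

1. H. Bekić. Definable operations in general algebras, and the theory of automata and flowcharts. In LNCS 177, 1984.
2. A. Berman and R. J. Plemmons. *Nonnegative Matrices in the Mathematical Sciences*. SIAM, 1994.
3. G. Birkhoff and R. S. Pierce. Lattice-ordered rings. *An. Acad. Brasil. Ci.* 28, 1956.
4. J. Bochnak, M. Coste and M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.
5. F. Bonchi and C. J. Cioffo. Completeness for probabilistic Boolean tapes. arXiv:2606.19017, 2026.
6. F. Bonchi and C. J. Cioffo. Tapes as stochastic matrices of string diagrams. arXiv:2601.01472, 2026.
7. F. Bonchi and C. J. Cioffo. Convex biproducts, stochastic matrices and tape diagrams. arXiv:2607.24212, 2026.
8. F. Bonchi, A. Di Giorgio and E. Di Lavore. A diagrammatic algebra for program logics. FoSSaCS 2025.
9. K. Cho, B. Jacobs, B. Westerbaan and A. Westerbaan. An introduction to effectus theory. arXiv:1512.05813, 2015.
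10. J. Esparza, S. Kiefer and M. Luttenberger. Computing the least fixed point of positive polynomial systems. *SIAM J. Comput.* 39, 2010.
11. J. Esparza, A. Kučera and R. Mayr. Model checking probabilistic pushdown automata. LICS 2004.
12. K. Etessami and M. Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. *J. ACM* 56, 2009.
13. N. B. B. Grathwohl, F. Henglein and D. Kozen. Infinitary axiomatization of the equational theory of context-free languages. arXiv:1309.0893, 2013.
14. N. Kobayashi, U. Dal Lago and C. Grellois. On the termination problem for probabilistic higher-order recursive programs. *Log. Methods Comput. Sci.* 16, 2020.
15. D. Kozen. On the complexity of reasoning in Kleene algebra. *Inf. Comput.* 179, 2002.
16. A. McIver and C. Morgan. *Abstraction, Refinement and Proof for Probabilistic Systems*. Springer, 2005.
17. F. Olmedo, B. L. Kaminski, J.-P. Katoen and C. Matheja. Reasoning about recursive probabilistic programs. LICS 2016.
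18. D. Park. Fixpoint induction and proofs of program properties. *Machine Intelligence* 5, 1969.
19. R. Piedeleu, M. Torres-Ruiz, A. Silva and F. Zanasi. A complete axiomatisation of equivalence for discrete probabilistic programming. ESOP 2025.
20. W. Różowski and A. Silva. A completeness theorem for probabilistic regular expressions. LICS 2024.
21. L. Spada. ŁΠ logic with fixed points. *Arch. Math. Logic* 47, 2008.
22. E. W. Stark and S. A. Smolka. A complete axiom system for finite-state probabilistic processes. In *Proof, Language, and Interaction*. MIT Press, 2000.
23. A. Westerbaan, B. Westerbaan and J. van de Wetering. A characterisation of ordered abstract probabilities. LICS 2020.

## A Appendix to Section 4

*Proof of Lemma 5.* As in any monoidal category, scalars form a commutative monoid under composition, and $a\otimes b=a;b$ up to unitors. Since $0$ is initial and final, $\bot$ is absorbing.

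Put $H(a)=a\boxplus\bot$. By (Ord) and (Canc), $H$ is an order embedding. By (Mix),

$$H(a\boxplus b)=H(a)\boxplus H(b)\qquad\text{and}\qquad H(a);b=H(a;b).$$

Let $S'$ consist of the pairs $(n,a)\in\mathbb N\times S$, thought of as $2^na$, modulo the identification $(n,a)=(n+1,H(a))$. Any two elements have representatives with the same $n$. Define

$$(n,a)\le(n,b)\iff a\le b,\qquad(n,a)+(n,b)=(n+1,a\boxplus b),\qquad(n,a)(m,b)=(n+m,a;b).$$

These definitions respect the identification, and $a\mapsto(0,a)$ is an order embedding. Addition is commutative with unit $\bot$. It is associative because (Mix) gives

$$(a\boxplus b)\boxplus(c\boxplus\bot)=(a\boxplus\bot)\boxplus(b\boxplus c).$$

Multiplication distributes over addition by (Mix), and both operations are monotone. By (Canc), $x+z\le y+z$ implies $x\le y$.

So $S'$ is a cancellative commutative semiring and embeds in its ring of differences $R$. Order $R$ by $x-y\le x'-y'$ if and only if $x+y'\le x'+y$. By cancellation this is a partial order extending that of $S'$. Idempotence gives $2(a\boxplus b)=a+b$, so $\mathsf{id}\boxplus\bot$ is inverse to $2$. Properties (1)–(3) now hold by construction. ∎

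*Proof of Lemma 6.* The injections $\iota_i$ are defined by induction on the type, with $\iota_{(i,i')}=\iota_i\otimes\iota_{i'}$ up to a unitor. They form a coproduct by distributivity. Copairing is monotone, so $s\le t$ if and only if $\iota_i;s\le\iota_i;t$ for all $i$.

Fix a type $Q$ and an $n$ with $2^n$ at least the size of $|Q|$. For a family $(w_j)_{j\in|Q|}$ of tapes, let $\mathrm{avg}_j\,w_j$ be the complete binary ⊞-tree of depth $n$ with leaves $w_j$, padded with $\bot$. Extend $H(w)=w\boxplus\bot$ to all types. Then

$$H^n(\mathsf{id}_Q)=\mathrm{avg}_j\,(\mathsf{pr}_j;\iota_j),$$

since both sides give $H^n(\iota_i)$ after precomposition with $\iota_i$. For $t\colon P\to Q$ it follows that

$$H^n(\iota_i;t)=\mathrm{avg}_j\,(t_{ij};\iota_j). \tag{6}$$

For (1), if $\langle s\rangle\le\langle t\rangle$, then (6) gives $H^n(\iota_i;s)\le H^n(\iota_i;t)$ for all $i$, and (Canc) gives $s\le t$. The converse is monotonicity.

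For (2), postcomposing (6) with $u;\mathsf{pr}_l$ gives $2^{-n}(t;u)_{il}=2^{-n}\sum_jt_{ij}u_{jl}$, which is the clause for composition. Precomposition with injections shows that $\mathsf{pr}_{(j,j')}=\mathsf{pr}_j\otimes\mathsf{pr}_{j'}$ up to a unitor. Hence the entries of $s\otimes t$ are $s_{ij}\otimes t_{i'j'}=s_{ij}t_{i'j'}$. The clauses for copairing and ⊞ follow from (Rig) and (Mix).

The matrix of $!_P$ has no columns. By naturality and coherence, every other structural constant sends injections to injections as the corresponding function of finite sets does. The first law of (Try) says that $\mathsf{try}(t)$ agrees with $t$ on the columns in $|Q|$. The second says that its rows sum to $1$.

For (3), let $d_i\colon Q\to Q$ be the copairing over $j$ of the tapes $a_{ij};\iota_j$. Take the copairing over $i$ of the tapes $\iota_i;t;d_i$. ∎

## B Appendix to Section 6

We use Bekić's lemma [1] in the following form. Let $g(a,b)$ and $f(a,b)$ be monotone maps of posets, with values in the posets of $a$ and $b$ respectively. Suppose that $f(a,-)$ has a least pre-fixed point $y(a)$ for every $a$. Then $(g,f)$ has a least pre-fixed point if and only if $a\mapsto g(a,y(a))$ has one, say $a_0$. In that case the former is $(a_0,y(a_0))$.

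Indeed, $y$ is monotone. If $(a,b)$ is pre-fixed for $(g,f)$, then $y(a)\le b$, so $g(a,y(a))\le a$. Conversely, if $g(a,y(a))\le a$, then $(a,y(a))$ is pre-fixed for $(g,f)$. Both directions follow.

*Proof of Lemma 10.* We use induction on $t$. Variables and constants need no unknowns. For a binary operation, take the disjoint union of the two systems and combine the two tapes $g$ by that operation.

For $\mu Y.t'$, let $f(Z,Y,X)$ and $g(Z,Y,X)$ be given for $t'$. Take the system $(g,f)$ with unknowns $(Y,X)$, and take $Y$ as the new output tape. By the induction hypothesis, $t'(z,a)=g(z,a,y(z,a))$ for all $a$. The value of $\mu Y.t'$ is the least pre-fixed point of this map of $a$. In $\mathbf M$ this holds by (Fix) and (Ind), and over a real closed field it holds by definition. Bekić's lemma concludes. ∎

Over $D$, every system has a least pre-fixed point by Lemma 18. The same induction, using the other direction of Bekić's lemma, shows that the body of every $\mathsf{try}$-free $\mu Y.t'$ is monotone and has a least pre-fixed point, which is then a fixed point. Subterms $\mathsf{try}(u)$ act as parameters of the enclosing recursions, so induction on their nesting depth extends this to all tapes.

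## C Appendix to Section 7

*Proof of Lemma 17.* Consider the graph on $W$ with an edge $i\to j$ when $J_{ij}>0$. Suppose $x\ne0$. Choose a strongly connected component $K$ on which $x$ is not zero, such that $x$ vanishes on the set $L$ of the other vertices reachable from $K$. On vectors supported on $I_+$, the polynomials $F_i$ with $i\in K$ involve only variables in $K\cup L$, and those with $i\in L$ only variables in $L$.

The block $J_K$ of $J$ on $K$ is irreducible and satisfies $J_Kx_K=x_K$. By the Perron–Frobenius theorem [2], its spectral radius $\lambda\ge1$ is a simple eigenvalue with positive right and left eigenvectors $u$ and $w$.

Fix the variables outside $K$ at their values in $r$. The components of $F$ in $K$ then give a map

$$G(r_K+h)=r_K+J_Kh+N(h),$$

where $N$ collects the terms of degree at least two and has nonnegative coefficients.

If $\lambda>1$ or $N=0$, then $G(r_K-\tau u)\le r_K-\tau u$ for small $\tau>0$. Lowering $r$ by $\tau u$ on $K$ would give a substochastic pre-fixed point of $F$ below $r$, which is impossible. Hence $\lambda=1$ and $N\ne0$. In particular, $x_K$ is a nonzero multiple of $u$.

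For $\tau>0$, let $z$ equal $r_K+\tau u$ on $K$, equal $r$ on $L$, and vanish elsewhere. Put $h_0=\tau u$ and $h_{n+1}=J_Kh_n+N(h_n)$. By induction, $h_n\ge\tau u$, and $F^n(z)$ is at least $r_K+h_n$ on $K$ and at least $r$ on $L$. Moreover

$$w\cdot h_{n+1}\ge w\cdot h_n+w\cdot N(\tau u),\qquad\text{where }w\cdot N(\tau u)>0.$$

So the sequence $F^n(z)$ is unbounded. Since $F$ preserves substochastic tuples, $z$ is not substochastic for any $\tau>0$.

Therefore some row $B$ meets $K$ and has $\sum_{j\in B\cap(K\cup L)}r_j=1$. On $B$, the vector $x$ vanishes outside $K$: it is zero on $L$, and the remaining indices lie outside $I_+$. Thus $\sum_{j\in B}x_j$ is a nonzero multiple of $\sum_{j\in B\cap K}u_j>0$. Since $\sum_{j\in B\cap W}r_j=1$, this contradicts the hypothesis on $x$. ∎
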